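\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{proposition*}{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\X{\mathfrak X}
\def\H{\mathcal H}
\def\L{\mathcal L}
\def\D{\mathcal D}
\def\F{\mathcal F}
\def\T{\mathcal T}
\def\al{\alpha}
\def\be{\beta}
\def\la{\lambda}
\def\si{\sigma}
\def\ze{\zeta}
\def\ep{\varepsilon}
\def\p{\partial}
\def\<{\langle}
\def\>{\rangle}
\def\Emb{\operatorname{Emb}}
\def\tr{\operatorname{tr}}
\let\on=\operatorname

\begin{document}

\title[The critical order for Sobolev curvature]
{Sobolev Metrics on Spaces of Submanifolds: the Curvature Formula at Every Order
and the Critical Order for Curvature Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A right invariant metric of order $s$ on the diffeomorphism group of an $n$-manifold $N$
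induces a metric on the space $B(M,N)$ of submanifolds of type $M$ and codimension $k$.
Micheli, Michor and Mumford computed its sectional curvature for $s>n/2+2$. For metrics
given by elliptic operators we extend their formula to all $s>k/2$, which is exactly the
range in which the induced metric does not vanish. We then decide when the curvature is
bounded. For $\dim M\ge1$ it is unbounded above at every submanifold. It has a lower bound,
uniform over the submanifolds of a compact region, if and only if $s>n/2+1$. The same
threshold governs bounds on landmark spaces which are independent of the number of landmarks.
\end{abstract}

\maketitle

\section{Introduction}

Arnold \cite{A} related the stability of an ideal fluid to the sectional curvature of a group
of diffeomorphisms. Micheli, Michor and Mumford \cite{MMM2} carried this idea over to the
differentiable Chow manifold $B(M,N)$ of all submanifolds of $N$ diffeomorphic to a closed
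manifold $M$. An operator $L$ on vector fields defines a right invariant metric on the
diffeomorphism group of $N$, and this metric descends to $B(M,N)$. Their main result expresses
its curvature through the kernel $K$ of $L^{-1}$ and two quantities called force and stress.
It extends their formula for landmark spaces \cite{MMM1}.

They assume that vector fields of finite energy are of class $C^2$. If $L$ is elliptic of order
$2s$ and $n=\dim N$, this means $s>n/2+2$. For surfaces in $\R^3$ it excludes the $H^1$, $H^2$
and $H^3$ metrics. The terms of their formula have competing signs, and they leave its analysis
to later work. Here we find the full range of validity of the formula, and we determine when
the curvature is bounded. For the Sobolev metrics $L=(1-\Delta)^s$, on submanifolds $F$ of
positive dimension and codimension $k$, the answer at \emph{every} $F$ is:
$$\boxed{\begin{array}{ll}
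0<s\le k/2: & \text{the induced metric is zero;}\\[2pt]
k/2<s\le n/2+1: & \inf\sec_F=-\infty,\quad \sup\sec_F=+\infty;\\[2pt]
s>n/2+1: & \inf\sec_F\ge -C,\quad\ \sup\sec_F=+\infty.
\end{array}}$$
On $\R^n$ or on a closed manifold, $C$ depends neither on $F$ nor on $M$. The critical order
$n/2+1$ is the same in all codimensions. It is also the exact threshold for a uniform lower
bound for every other elliptic $L$.

Several ingredients are known. Michor and Mumford \cite[5.3]{MM07} observed that on a plane
curve $K$ restricts to an elliptic pseudodifferential operator. Bruveris \cite{B} used the trace
theorem to identify the order of the induced metric on embeddings when $s>n/2$. For $s>n/2+1$
the metric on the group of $H^s$ diffeomorphisms is smooth and strong, by the commutator
estimates of \cite{EK,BEK,BBCEK}. That group therefore has bounded curvature, and O'Neill's
formula suggests a lower bound on its quotients. Our lower bound carries out this idea. The main
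new points are the formula at low order, the failure of the lower bound at and below the
critical order, and the failure of the upper bound at all orders. Unbounded positive curvature
was found for the $L^2$ metric on $B(M,N)$ in \cite{MM05}, and the signs of the curvature of
first order metrics on the group itself are studied in \cite{KLMP}.

In section 2 we construct the metric on $B(M,N)$ and on the space of embeddings, and we describe
the derivatives of the co-metric. In section 3 we prove the curvature formula (Theorem 3.2),
state the bounds (Theorem 3.3) and prove the lower bound. Section 4 produces large positive
curvature from two wave packets with the same support. Section 5 produces large negative
curvature from two packets with disjoint supports. An Appendix contains the commutator estimate.

Unlike \cite{MMM2}, we need $K$ to be pseudodifferential. One refinement also remains open: if
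$L$ does not have the principal symbol of a Sobolev metric and $k/2<s\le k/2+1$, we show that no
uniform lower bound exists, but not that it fails at each single $F$.

\section{The induced metric at every order}

\subsection{Operators of order $2s$}
Let $N$ be a connected manifold without boundary of dimension $n\ge2$, let $M$ be a closed
manifold of dimension $m<n$, and let $s>0$. Put
$$k=n-m,\qquad \si=s-\tfrac k2,\qquad s_0=\tfrac n2+1 .$$
We write $\Psi^r$ for the pseudodifferential operators with symbols in $S^r_{1,0}$, and we use
their standard calculus \cite[18.1]{Ho}. Smoothness in infinite dimensions is meant as in
\cite{KM}, so it is tested along smooth curves.

Let $\H$ be the completion of $\X_c(N)$ for the inner product $\int_N(LX,Y)$, and let
$K:\H'\to\H$ be the Riesz isomorphism. Elements of $\H'$ are co-currents, that is,
distributional sections of $T^*N\otimes\on{vol}(N)$. We always assume:
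\begin{itemize}
\item[(H)] $H^s_{\rm comp}\subset\H\subset H^s_{\rm loc}$ continuously, and $K$ is a classical
pseudodifferential operator of order $-2s$.
\end{itemize}
This holds for every positive definite elliptic classical operator $L$ of order $2s$ on a closed
manifold. It also holds for every elliptic differential operator $L$ which is bounded below by a
positive constant, and in the \emph{standard case} $N=\R^n$, $L=(1-\Delta)^s$. The principal
symbol $\kappa$ of $K$ is positive definite, and the kernel $K(x,y)\in T_xN\otimes T_yN$ is
smooth off the diagonal.

We say that $L$ is of \emph{Sobolev type} if
$\kappa(\ze)=|\ze|_\gamma^{-2s}\,\gamma^{-1}\on{vol}(\gamma)^{-1}$ for a Riemannian metric
$\gamma$ on $N$. For other $L$ we fix any metric $\gamma$. Its covariant derivative is $\nabla$.

\subsection{Restriction to a submanifold}
Let $q\in\Emb(M,N)$ and $F=q(M)$. Tangent vectors at $q$ are smooth sections of $q^*TN$.
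\emph{Momenta} are smooth sections $\al$ of $q^*T^*N\otimes\on{vol}(M)$. A momentum is
\emph{conormal} if it annihilates $TF$. It defines a co-current by
$\<q_*\al,X\>=\int_M\al(X\circ q)$.

For $\si>0$ the trace $q^*:H^s_{\rm loc}\to H^\si$ is bounded, and it has a bounded right inverse
which maps smooth sections into $\X_c(N)$. Dually,
$\|q_*\al\|_{H^{-s}}\asymp\|\al\|_{H^{-\si}}$. For an operator $P$ on $N$ put $P_q=q^*Pq_*$.
We also write $P_F$, identifying $M$ with $F$.

\begin{lemma*}
Let $P\in\Psi^{-r}(N)$ with $r>k$. Then $P_q\in\Psi^{k-r}(M)$, it depends continuously on $P$,
and it is classical if $P$ is. It is the integral operator with the absolutely integrable
kernel $P(q(x),q(y))$.
\end{lemma*}

\begin{proof}
Take coordinates $(x,z)$ with $F=\{z=0\}$, and let $p(x,z;\xi,\ze)$ be the symbol of $P$. The
Fourier transform of $\al\otimes\delta(z)$ is $\hat\al(\xi)$. So $P_q$ has the symbol
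\begin{equation}\label{res}
(2\pi)^{-k}\int_{\R^k}p(x,0;\xi,\ze)\,d\ze .
\end{equation}
The symbol estimates follow from $\int\<(\xi,\ze)\>^{-r-j}d\ze=C\<\xi\>^{k-r-j}$, and homogeneous
terms integrate to homogeneous terms. Off the diagonal the kernel is the restriction of that of
$P$, and an operator of negative order has an integrable kernel. For $m=0$ the kernel of $P$ is
continuous and $P_q$ is the matrix of its values.
\end{proof}

\subsection{The metrics on $\Emb(M,N)$ and $B(M,N)$}
For $u$ tangent at $q$ let
$$\|u\|=\inf\{\|X\|_\H: X\in\X_c(N),\ X\circ q=u\}.$$
On $T_FB(M,N)=\Gamma(\on{Nor}(F))$ use the same infimum, prescribing only the normal part of $X$.
This is the metric of \cite{MMM2}.

\begin{lemma*}
If $s\le k/2$, both seminorms vanish identically. If $s>k/2$, they are smooth weak Riemannian
metrics $g$, equivalent at each point to the $H^\si$ norm. Their co-metrics are $A=K_q$ and its
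compression $\bar A$ to conormal momenta. Both are bijections between spaces of smooth sections.
The map $\Emb(M,N)\to B(M,N)$ is a Riemannian submersion, and the horizontal lift of
$\bar A\al$ is the smooth vector $A\al$.
\end{lemma*}

\begin{proof}
Localize a co-current supported on $F$ in the coordinates of 2.2. Its Fourier transform is a
polynomial in $\ze$. If $2s\le k$, no nonzero polynomial is square integrable against
$\<(\xi,\ze)\>^{-2s}d\ze$. So no nonzero element of $\H'$ is supported on $F$. By Hahn--Banach the
fields vanishing near $F$ are dense in $\H$, and both infima are zero.

Let $s>k/2$. Then
$$\|\al\|^2:=\<\al,A\al\>=\|q_*\al\|^2_{\H'}\asymp\|\al\|^2_{H^{-\si}} .$$
So $A$ and $\bar A$ are symmetric and coercive classical operators of order $-2\si$. Hence they
are elliptic and invertible on the whole Sobolev scale, and on smooth sections.

The field $Kq_*\al$ has trace $A\al$ and is orthogonal to all fields of trace zero. So it has the
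least norm among all elements of $\H$ with this trace. Approximate it by smooth fields and correct
their traces with the right inverse of $q^*$. This gives $\|A\al\|=\|\al\|$. If $\al$ is conormal,
$Kq_*\al$ is orthogonal to all fields tangent to $F$, which gives the claims about $B(M,N)$.

A smooth family of embeddings is locally $q_t=\varphi_t\circ q$ with compactly supported
diffeomorphisms $\varphi_t$. Then $A$ at $q_t$ is identified with $(\varphi_t^*K)_q$, and
$\varphi_t^*K$ is a smooth family in $\Psi^{-2s}$. By 2.2, $A$ and $\bar A$ are smooth in $t$ on
every Sobolev space, and so are their inverses.
\end{proof}

From now on $s>k/2$.

\subsection{Derivatives of the co-metric}
Use the chart $w\mapsto\exp\circ\,w$ of $\Emb(M,N)$ centered at $q$, and let $A'(u)$ and $A''(u,v)$
be the first two derivatives of the co-metric at $w=0$. For small $X\in\X_c(N)$, let
$K(X)\in\Psi^{-2s}$ have the kernel
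$$\big((T_{X(x)}\exp_x)^{-1}\otimes(T_{X(y)}\exp_y)^{-1}\big)\,K(\exp X(x),\exp X(y)).$$
The co-metric at $w=X\circ q$ is $K(X)_q$. Let $K'(X),K''(X,Y)\in\Psi^{-2s}$ be the derivatives of
$K(\cdot)$ at $0$. Then
$$A'(X\circ q)=K'(X)_q,\qquad A''(X\circ q,Y\circ q)=K''(X,Y)_q .$$
Writing $\nabla^1,\nabla^2$ for derivatives in the first and second variable, we have
\begin{equation}\label{K1}
K'(X)(x,y)=\nabla^1_{X(x)}K+\nabla^2_{X(y)}K,\qquad
\L_XK=K'(X)-(\nabla X)K-K(\nabla X)^\top .
\end{equation}

We say that an operator depending linearly on one or two sections has \emph{commutator type} $r$
if, after localization by a partition of unity, it is a finite sum of terms of the following
form. Take $P_j\in\Psi^{r+j}$ with $0\le j\le2$. Commute it successively with components of $j$
of the sections, and multiply on the left or right by components of the others.

\begin{lemma*}
$K'$ and $K''$ have commutator type $-2s$. If $m\ge1$, then $A'$ and $A''$ have commutator type
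$-2\si+\ep$ for every $\ep>0$. The operators $P_j$ can be chosen to depend smoothly on $t$ along
smooth families $q_t$.
\end{lemma*}

\begin{proof}
Where the kernel is smooth, terms with $j=0$ suffice. Near the diagonal use coordinates, in which
$\exp_xX=x+X-\frac12\Gamma_x(X,X)+\cdots$, and write
$$X^i(x)\p_{x^i}+X^i(y)\p_{y^i}=(X^i(x)-X^i(y))\,\p_{x^i}+X^i(y)(\p_{x^i}+\p_{y^i}).$$
Applying $\p_{x^i}$ to a kernel raises the order by one, while $\p_{x^i}+\p_{y^i}$ preserves it.
A factor $X^i(x)-X^i(y)$ is a commutator. So the Taylor coefficients of $K(X)$ have the stated
form, apart from terms $[cX^iY^l,P_1]$ with $c$ smooth, which come from $\Gamma$. These are reduced
to the stated form by the Leibniz rule and $[c,P_1]\in\Psi^{-2s}$.

Now take coordinates $(x,z)$ as in 2.2 and extend $u,v$ independently of $z$. Let $p$ be the symbol
of $P_j$. By \eqref{res}, the restriction of the $j$-fold commutator is $(2\pi)^{-k}$ times the
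integral over $\ze$ of the same commutator of $p(x,0;D_x,\ze)$. If $j<2\si$, we replace $P_j$ by
$(P_j)_q$.

Otherwise let $d=\lfloor j-2\si\rfloor\le j-1$, and subtract from $p$ its Taylor polynomial of
degree $d$ in $\xi$ at $\xi=0$. This does not change the commutator, which annihilates differential
operators of order less than $j$. The remainder is integrable in $\ze$, since $j-2\si-d-1<0$. Its
integral $\tilde p$ satisfies
$$|\p_x^a\p_\xi^b\tilde p|\le C\<\xi\>^{j-2\si-|b|}\qquad\text{for }|b|>d.$$
The lower $\xi$-derivatives vanish at $\xi=0$ and are estimated by integration, with at most a
logarithmic loss. Thus $\tilde p\in S^{j-2\si+\ep}_{1,0}$. Along a family, apply this construction
to $\varphi_t^*K$ and $\varphi_t^*\gamma$.
\end{proof}

\section{Curvature on $B(M,N)$}

\subsection{Mario's formula in a chart}
Consider either of our manifolds in a chart, with co-metric $G=g^{-1}$. For momenta $\al,\be$ put
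$u=G\al$ and $v=G\be$. Following \cite{MMM1,MMM2}, define the stress and the force by
$$\D_{\al\be}=G'(u)\be,\qquad \<\F_{\al\be},w\>=\tfrac12\<\al,G'(w)\be\>.$$
By Koszul's formula, the Levi-Civita connection exists exactly when $\F_{\al\be}$ is a smooth
momentum depending smoothly on the data. Its Christoffel symbol is then
\begin{equation}\label{Ga}
\Gamma(u,v)=G\F_{\al\be}-\tfrac12(\D_{\al\be}+\D_{\be\al}).
\end{equation}
In this case $R(\al,\be):=g(R(u,v)v,u)$ is given by Mario's formula:
\begin{equation}\label{Mario}
\boxed{\begin{aligned}
R(\al,\be)&=R_{11}+R_{12}+R_2+R_3,\\
R_{11}&=\tfrac12\<\be,G''(u,u)\be\>-\<\al,G''(u,v)\be\>+\tfrac12\<\al,G''(v,v)\al\>,\\
R_{12}&=\<\F_{\al\al},\D_{\be\be}\>+\<\F_{\be\be},\D_{\al\al}\>
-\<\F_{\al\be},\D_{\al\be}+\D_{\be\al}\>,\\
R_2&=\|\F_{\al\be}\|^2-\<\F_{\al\al},G\F_{\be\be}\>,\\
R_3&=-\tfrac34\|\D_{\al\be}-\D_{\be\al}\|^2 .
\end{aligned}}
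\end{equation}
No completion of the tangent spaces is needed for this. Start from the usual expression
\begin{align*}
R(\al,\be)={}&g''(u,v)(u,v)-\tfrac12g''(u,u)(v,v)-\tfrac12g''(v,v)(u,u)\\
&+\|\Gamma(u,v)\|^2-g(\Gamma(u,u),\Gamma(v,v)).
\end{align*}
Differentiating $g=G^{-1}$ twice turns the first line into
$$R_{11}-\|\D_{\al\be}\|^2-\|\D_{\be\al}\|^2+g(\D_{\al\be},\D_{\be\al})+g(\D_{\al\al},\D_{\be\be}).$$
Substituting \eqref{Ga} in the second line gives \eqref{Mario}.

A tubular neighborhood of $F$ gives the graph chart of $B(M,N)$. For $h\in\Gamma(\on{Nor}(F))$ let
$X_h\in\X_c(N)$ be the field which, near $F$, is tangent to the fibres and constant along them with
value $h$. We write $R^B$ and $R^{\Emb}$ for the curvature expressions of the two spaces.

\begin{theorem}[Curvature formula]
Let $s>k/2$. Then $\Emb(M,N)$ and $B(M,N)$ have smooth Levi-Civita connections. Let $\al,\be$ be
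conormal momenta at $F$.
\begin{enumerate}
\item $R^B(\al,\be)$ is given by \eqref{Mario}, with $G=\bar A$ and with
\begin{align*}
\<\al,G'(h)\be\>&=\iint_{F\times F}\<\al\,|\,\L_{X_h}K\,|\,\be\>,\\
\<\al,G''(h,h')\be\>&=\iint_{F\times F}\<\al\,|\,\L_{X_h}\L_{X_{h'}}K\,|\,\be\>.
\end{align*}
The Lie derivatives act on both variables of $K$. The integrals converge absolutely, and force
and stress are smooth.
\item Let $u=A\al$ and $v=A\be$, and take the stress in the chart of 2.4. Then
\begin{equation}\label{ON}
\boxed{R^B(\al,\be)=R^{\Emb}(\al,\be)
+\tfrac34\big\|(\D_{\al\be}-\D_{\be\al})^{\rm ver}+\Omega\big\|^2,}
\end{equation}
where $\Omega$ is the vertical vector determined by
$$g(\Omega,Tq\circ\tau)=\int_M\big(\al(\nabla_\tau v)-\be(\nabla_\tau u)\big),\qquad\tau\in\X(M).$$
\end{enumerate}
\end{theorem}

Part (1) is the formula of \cite[section 5]{MMM2}, with the force written as a double integral.
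(The boxed definition of the stress there has a minus sign; the calculation preceding it gives the
sign used here.) By 2.3 the range $s>k/2$ cannot be enlarged.

\begin{proof}
Existence of the connections is clear for $m=0$. For $m\ge1$, Lemma 2.4 gives locally
$A'(w)=\sum_i(w^iP_i+\tilde P_iw^i)$ with pseudodifferential $P_i,\tilde P_i$. So the force has the
components
\begin{equation}\label{force}
\tfrac12\big(\al\cdot P_i\be+(\tilde P_i^\top\al)\cdot\be\big).
\end{equation}
These are smooth, and they depend smoothly on $(q,\al,\be)$. Let $\nabla^0$ be the torsion-free
connection on $\Emb(M,N)$ induced pointwise by $\nabla$. Its Christoffel symbols vanish at the
center of each chart of 2.4. Adding the smooth tensor \eqref{Ga} to $\nabla^0$ therefore gives the
Levi-Civita connection.

Horizontal lifts are smooth by 2.3, so projecting covariant derivatives of lifts gives the
Levi-Civita connection of $B(M,N)$. O'Neill's proof \cite{O} uses only Koszul's formula and the
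smooth orthogonal splitting. It yields $R^B=R^{\Emb}+\frac34\|[U,V]^{\rm ver}\|^2$ for horizontal
fields $U,V$.

(1) For small $h$, the time one flow of $X_h$ is fibrewise translation by $h$ near $F$. So the
co-metric at $h$ in the graph chart is the compression of $((\on{Fl}_1^{X_h})^*K)_F$ to conormal
momenta. These flows commute near $F$, and differentiation gives the stated $G'$ and $G''$. The
operator $\L_X$ has scalar principal symbol, so commuting with it preserves $\Psi^{-2s}$. Now apply
2.2 and 3.1.

(2) Extend $\al,\be$ to fields of conormal momenta, and let $U=A\al$, $V=A\be$. Then
$$[U,V]=\D_{\al\be}-\D_{\be\al}+A(\nabla^0_u\be-\nabla^0_v\al).$$
Differentiating $\<\be,Tq\circ\tau\>=0$ in the direction $u$ gives
$\<\nabla^0_u\be,Tq\circ\tau\>=-\int\be(\nabla_\tau u)$, and similarly for $\al$. So the vertical
part of the last term is $\Omega$.
\end{proof}

Let $\sec_F$ denote the sectional curvature of $B(M,N)$, as a function on the planes in $T_FB(M,N)$.

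\begin{theorem}[Curvature bounds]
Assume {\rm(H)} and $s>k/2$, and recall that $s_0=n/2+1$.
\begin{enumerate}
\item Let $s>s_0$ and let $Q\subset N$ be compact. There is a constant $C$, independent of $M$,
such that $\sec_F\ge-C$ for all $F\subset Q$. If $m=0$, then $|\sec_F|\le C$. In the standard
case one may take $Q=\R^n$.
\item If $m\ge1$, then $\sup\sec_F=+\infty$ for every $F$.
\item Let $s\le s_0$ and let $O\subset N$ be a relatively compact coordinate ball. If $m\ge1$ and
$F$ meets $O$, the curvature is unbounded below on the set of images of $F$ under isotopies
supported in $O$. If $m=0$, it is unbounded below as $F$ ranges over all finite subsets of $O$.
\item Let $s\le s_0$ and $m\ge1$. If $L$ is of Sobolev type, or if $s>k/2+1$, then
$\inf\sec_F=-\infty$ for every $F$.
\item In the standard case, with $m\ge1$ and $s_0<s\le s_0+1$, every $F$ satisfies
$$-\frac{C_n}{s-s_0}\le\inf\sec_F\le-\frac{c_n}{s-s_0},$$
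where $c_n,C_n>0$ depend only on $n$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the lower bounds in 3.3(1) and 3.3(5)}
For $s>s_0$, multiplication by $H^s$ functions is bounded on $H^s$ and on $H^{-s}$. So Lemma 2.4,
the Appendix and (H) give, for co-currents $\mu,\nu$ supported in $Q$,
\begin{align*}
|\<\mu,K'(X)\nu\>|&\le C\|X\|_\H\|\mu\|_{\H'}\|\nu\|_{\H'},\\
|\<\mu,K''(X,Y)\nu\>|&\le C\|X\|_\H\|Y\|_\H\|\mu\|_{\H'}\|\nu\|_{\H'} .
\end{align*}
No submanifold enters these estimates. Take $\mu=q_*\al$ and $\nu=q_*\be$, and minimize over the
extensions $X,Y$ of given tangent vectors. By 2.3 the same bounds hold for $A'$ and $A''$ in the
Riemannian norms, with the same $C$.

For unit momenta, all forces, all stresses and $R_{11}$ are therefore bounded, and so is $R^{\Emb}$.
The last term in \eqref{ON} is nonnegative, and it vanishes if $m=0$. This proves (1) for compact $Q$.

In the standard case we have, globally on $\R^n$,
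$$K'(X)=\sum_i[X^i,\p_iK],\qquad K''(X,Y)=\sum_{i,l}[X^i,[Y^l,\p_i\p_lK]].$$
The Appendix gives $|R^{\Emb}|\le C\int\<\ze\>^{2-2s}d\ze$ for unit momenta. For $s\le s_0+1$ this
is at most $C_n/(s-s_0)$. \qed

\section{Wave packets and positive curvature}

\subsection{Wave packets}
Let $U$ be a coordinate patch and $\xi\ne0$ a constant covector. Suppose $P\in\Psi^r$ and $f_\la$
is bounded in $C_c^\infty(U)$. The standard asymptotic expansion gives, as $\la\to\infty$,
\begin{equation}\label{osc}
P(f_\la e^{i\la\xi x})=\la^r\tilde f_\la e^{i\la\xi x}+O(\la^{-\infty})\quad\text{in }C^\infty,
\end{equation}
with $\tilde f_\la$ bounded in $C_c^\infty(U)$. If $P$ is classical with principal symbol $p$, then
$\tilde f_\la=p(x,\xi)f_\la+O(\la^{-1})$.

Let $m\ge1$ and $U\subset F$. Choose a nowhere vanishing conormal covector field $a$ on $U$ and a
real $f\in C_c^\infty(U)$. The associated \emph{packet} is the momentum
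\begin{equation}\label{packet}
\al_\la=\la^\si f\,a\cos(\la\xi x)\,dx .
\end{equation}
Let $\kappa_F$ be the principal symbol of $K_F$, and put $e=\frac12f^2\kappa_F(x,\xi)(a,a)\,dx$. We
normalize $f$ so that $e$ is a probability density. By \eqref{osc}, $\|\al_\la\|\to1$, and
$\al_\la\to0$ weakly in $H^{-\si}$.

We also use \emph{ambient packets}. They are defined in the same way with $N$, $s$, $\kappa$ in
place of $F$, $\si$, $\kappa_F$, and with any nowhere vanishing covector field $a$.

\subsection{Proof of 3.3(2)}
Let $\al$ be the packet \eqref{packet}, and let $\be$ be the same packet with sine in place of
cosine. Then
$$u+iv=\la^{-\si}e^{i\la\xi x}\big(f\kappa_Fa+O(\la^{-1})\big)+O(\la^{-\infty}).$$
So $\al,\be$ are asymptotically orthonormal, and
$$g(\Omega,Tq\circ\tau)=\on{Im}\int(\al-i\be)\big(\nabla_\tau(u+iv)\big)
=2\la\int\xi(\tau)\,e+O(\|\tau\|_{L^2}).$$
Hence $\|\Omega\|/\la\to2c$, where $c=\sup_\tau\int\xi(\tau)e\,/\,\|Tq\circ\tau\|>0$.

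We show that all other terms in \eqref{ON} are $o(\la^2)$. Let $\ep>0$ be small and expand the
commutators in Lemma 2.4. Below, $\pi,\pi'$ denote components of $\al$ or $\be$, and $h,h'$ denote
components of $u$ or $v$. Up to $O(\la^{-\infty})$, a product $h\pi$ is a sum of terms
$c_le^{il\la\xi x}$ with $l=0,\pm2$ and with $c_l$ bounded in $C_c^\infty$.

Each stress is a sum of terms $hP\pi$ and $P(h\pi)$ with $P\in\Psi^{1-2\si+\ep}$. By \eqref{osc}
its $H^\si$ norm is $O(1+\la^{1-\si+\ep})=o(\la)$.

The term $R_{11}$ is a sum of terms $\<h\pi,P(h'\pi')\>$ and $\<hh'\pi,P\pi'\>$ with
$P\in\Psi^{2-2\si+\ep}$. It is $O(1+\la^{2-2\si+\ep})=o(\la^2)$.

By \eqref{force}, each force is $O(\la^{1+\ep})$ in $L^2$. On the other hand, $w\mapsto A'(w)$ is
continuous from $C^\infty$ to $L(H^{-\si},H^\si)$. So each force is $O(1)$ in $H^{-r}$ for some
$r>\si$ which does not depend on $\ep$. By interpolation its $H^{-\si}$ norm is
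$O(\la^{(1+\ep)(1-\si/r)})=o(\la)$.

Thus the sectional curvature of the plane spanned by $\bar A\al$ and $\bar A\be$ is
$$\boxed{\sec_F=(3c^2+o(1))\,\la^2 .}$$
This proves 3.3(2). \qed

\section{Negative curvature}

\subsection{Momenta with disjoint supports}
For a compactly supported co-current $\mu\in H^{-s}$ define co-currents by
\begin{gather*}
\phi_\mu(Z)=\tfrac12\<\mu,K'(Z)\mu\>,\qquad \delta_\mu(Z)=\<\mu,\nabla_{K\mu}Z\>,\\
\Theta_\mu(Z)=\tfrac12\<\mu,(\L_ZK)\mu\> .
\end{gather*}
They are supported in $\on{supp}\mu$, and they are bounded quadratic functions of $\mu\in H^{-s}$
with values in distributions. By \eqref{K1}, $\Theta_\mu=\phi_\mu-\delta_\mu$. If $\mu=q_*\al$, then
$\phi_\mu=q_*\F_{\al\al}$.

\begin{proposition*}
Let $F_j$ be a sequence of $m$-dimensional closed submanifolds of a compact set $Q$, with conormal
momenta $\al_j,\be_j$. Suppose that their co-currents $\mu_j,\nu_j$ are supported in fixed disjoint
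compact sets $Q_1,Q_2$ and tend weakly to $0$ in $H^{-s}$. Then $\<\al_j,A\be_j\>\to0$ and
$$\boxed{R^B(\al_j,\be_j)=-\<\Theta_{\mu_j},K\Theta_{\nu_j}\>+o(1).}$$
\end{proposition*}

\begin{proof}
Drop the index $j$, and use \eqref{ON} with \eqref{Mario} for $G=A$. The fields $\bar u=K\mu$ and
$\bar v=K\nu$ extend $u$ and $v$, and they are bounded in $\H$. Since $K$ is smooth off the diagonal,
$$\bar u\to0\text{ in }C^\infty(N\setminus Q_1),\qquad \bar v\to0\text{ in }C^\infty(N\setminus Q_2).$$
In particular $\<\mu,\bar v\>\to0$. By \eqref{K1},
$$2\<\F_{\al\be},Z\circ q\>=\<\mu,\nabla_Z\bar v\>+\<\nu,\nabla_Z\bar u\>.$$
For $Z$ tangent to $F$, the difference of these two terms is $g(\Omega,Z\circ q)$. Each term is
$o(1)\|Z\|_\H$. Hence $\|\F_{\al\be}\|\to0$ and $\|\Omega\|\to0$.

Choose $\chi\in C_c^\infty(N\setminus Q_2)$ equal to $1$ near $Q_1$. Let $X$ be $(1-\chi)\bar u$, cut
off outside a fixed neighborhood of $Q$. Then $X\to0$ in $C_c^\infty$. The stress $\D_{\al\be}$ is the
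trace of $K'(X)\nu+\chi\nabla_{\bar u}\bar v$, which tends to $0$ in $\H$ after the same cutoff. So
$\|\D_{\al\be}\|\to0$. Since $u=X\circ q$ near $\on{supp}\be$, we also have
$$\<\be,A''(u,u)\be\>=\<\nu,K''(X,X)\nu\>\to0 .$$
The same statements hold with $\al$ and $\be$ exchanged.

On $Q_1\times Q_2$ the kernel of $A''(u,v)$ is bilinear in $(u(x),u(y))$ and $(v(x),v(y))$, with
fixed smooth coefficients. Terms containing $u(y)$ or $v(x)$ contribute $o(1)$, because these factors
tend to $0$ in $C^\infty$ while $\mu,\ \mu\otimes\bar u,\ \nu,\ \nu\otimes\bar v$ are bounded
distributions. The remaining term is $\nabla^1_{u(x)}\nabla^2_{v(y)}K$. Therefore
$$R_{11}=-\<\delta_\mu,K\delta_\nu\>+o(1).$$
Near $Q_1$ the stress $\D_{\be\be}$ is the trace of $\nabla_{\bar v}\bar v+K\delta_\nu$, and the first
summand tends to $0$ in $C^\infty$. Thus
\begin{align*}
R_{12}&=\<\phi_\mu,K\delta_\nu\>+\<\delta_\mu,K\phi_\nu\>+o(1),\\
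R_2&=-\<\phi_\mu,K\phi_\nu\>+o(1).
\end{align*}
The term $R_3$ and the last term of \eqref{ON} tend to $0$. Adding up proves the formula.
\end{proof}

\subsection{The interaction of two packets}
Let $\Sigma$ be $F$ or $N$, and let $\mu_\la$ be the co-current of a packet on $U\subset\Sigma$. The
operator $\L_ZK$ is classical of order $-2s$. Let $\kappa^Z_\Sigma$ be the principal symbol of its
restriction to $\Sigma$. By \eqref{osc},
\begin{equation}\label{T}
\Theta_{\mu_\la}(Z)\to\int(\T Z)\,e,\qquad
\T Z=\frac{\kappa^Z_\Sigma(x,\xi)(a,a)}{2\,\kappa_\Sigma(x,\xi)(a,a)} .
\end{equation}
Limits of this kind are familiar from microlocal defect measures \cite{G}. The principal symbol of
$\L_ZK$ at a point depends linearly on the 1-jet of $Z$ at that point. So $\T$ is a first order
differential operator from vector fields to functions on $U$. It depends on $\xi$ and $a$, but not on
$f$. If $\Sigma=F$, we extend its coefficients smoothly to a neighborhood in $N$.

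For two such operators and $x\ne y$ in $U$ put
$$W(x,y)=-(\T_1K\T_2^*)(x,y),$$
the negative of the kernel of $\T_1K\T_2^*$.

\begin{proposition*}
If $\Sigma=F$, then $W(x,y)$ is a limit of values of $\sec_F$. If $\Sigma=N$ and $U=O$, then $W(x,y)$
is a limit of sectional curvatures at submanifolds of the family in {\rm 3.3(3)}.
\end{proposition*}

\begin{proof}
Take packets $\mu_\la,\nu_\la$ with densities $e_1,e_2$, supported in small disjoint neighborhoods of
$x$ and $y$. If $\Sigma=F$, then 5.1 and \eqref{T} show that the sectional curvatures converge to
$\iint W\,e_1\,e_2$. Now let $e_1,e_2$ concentrate at $x,y$.

If $\Sigma=N$, it suffices to approximate $\mu_\la$ and $\nu_\la$ within $1/\la$ in $H^{-s}$ by conormal
momenta on one submanifold of the family, with supports in the same neighborhoods. This changes neither
the weak limits nor the limits \eqref{T}, so 5.1 again applies.

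Write $\mu_\la=\sum_i\mu_i\,dx^i$. For each $i$ choose $k$ of the coordinates, including $x^i$, and call
them $z$. Then
$$\mu_i\,dx^i=\int_{\R^k}\mu_i\,\delta(z-z_0)\,dx^i\;dz_0 .$$
The integrand is conormal to the plane $z=z_0$, and it is continuous in $z_0$ with values in $H^{-s}$,
since $2s>k$. Riemann sums therefore approximate $\mu_\la$ by conormal momenta on finitely many
$m$-planes. The same holds for $\nu_\la$. For $m=0$ we are done.

For $m\ge1$, distinct planes meet in null sets, and $L^2\subset H^{-\si}$ on each plane. After a further
approximation, the momenta are smooth and supported in the interiors of finitely many pairwise disjoint
closed $m$-discs. Choose equally many disjoint discs in $F\cap O$. Since $m<n$, the disc theorem
\cite[Ch.~8, \S3]{Hi} provides an isotopy with compact support in $O$ which carries these onto the given
discs. The image of $F$ is the required submanifold.
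\end{proof}

It remains to show that $W$ is unbounded below.

\subsection{A positivity argument}

\begin{lemma*}
Let $s\le s_0$. Assume $\si>1$ if $\Sigma=F$, and $s>1$ if $\Sigma=N$. If $\T_1=\T_2=\T$ has nonzero
first order part at some $p\in U$, then $W$ is unbounded below.
\end{lemma*}

\begin{proof}
The operator $\T K\T^*$ has order $2-2s$. By 2.2 its restriction to $\Sigma$ has negative order and the
integrable kernel $-W$. Suppose $W\ge-C$, and let smooth probability densities $e_j$ on $\Sigma$
concentrate at $p$. Then
$$\|\T^*e_j\|^2_{\H'}=-\iint W\,e_j\,e_j\le C .$$
So the limit $Z\mapsto\T Z(p)$ belongs to $H^{-s}$. Its Fourier transform is a polynomial of degree
exactly one, which forces $s>n/2+1$.
\end{proof}

\subsection{Proof of 3.3(4) and of the upper bound in 3.3(5)}
Take $\Sigma=F$ and $\T_1=\T_2=\T$. In coordinates with $F=\{z=0\}$ let $Z=\sum z^i\p_{z^i}$. This field
vanishes on $F$. For a conormal momentum $\al$ with co-current $\mu$ we get $\phi_\mu(Z)=0$ and
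$\delta_\mu(Z)=\|\al\|^2$. By \eqref{T}, $\T Z=-1$ on $U$. So $\T$ has nonzero first order part, and 5.3
proves (4) for $\si>1$. This includes the critical case $s=s_0$, where $\si=m/2+1$.

Now let $L$ be of Sobolev type, and put $\gamma_t=(\on{Fl}^Z_t)^*\gamma$. By \eqref{res}, the principal
symbol of $((\on{Fl}^Z_t)^*K)_F$, evaluated on $(a,a)$, is a constant multiple of
$$|\xi|^{-2\si}_{\gamma_t|F}\;|a|^2_{\gamma_t}\big/\on{vol}(\gamma_t|F).$$
The function $\T Z$ is half its logarithmic derivative at $t=0$. Since
$\dot\gamma(w,w)=2\gamma(\nabla_wZ,w)$, we obtain
$$\boxed{\T Z=\tr(T\,\nabla Z),\qquad T=\si\,\hat\xi\otimes\hat\xi-\hat a\otimes\hat a-\tfrac12\Pi .}$$
Here $\hat\xi$ is the unit tangent vector dual to $\xi$, $\hat a$ is the unit normal vector dual to $a$,
and $\Pi$ is the orthogonal projection onto $TF$. In particular
$$\tr T^2=1+(\si-\tfrac12)^2+\tfrac{m-1}4 .$$

We recall the leading singularity of a kernel. Let $P$ be a scalar classical operator on $N$ of order
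$d>-n$ whose principal symbol at $p$ is $\psi$. The inverse Fourier transform $\check\psi$ is smooth and
homogeneous of degree $-n-d$ off the origin, and in coordinates
\begin{equation}\label{sing}
r^{n+d}P(p,p-r\theta)\to\check\psi(\theta)\quad\text{as }r\downarrow0,\text{ uniformly for }|\theta|=1 .
\end{equation}
Indeed, the lower order part of the symbol has a kernel which is $o(r^{-n-d})$.

Let $\si\le1$, so that $s<s_0$. Apply \eqref{sing} to $P=\T K\T^*$ in normal coordinates at $p\in U$. Here
$\psi(\ze)=|T\ze|^2|\ze|^{-2s}$. By the formula for Riesz potentials and analytic continuation in $s$, the
inverse Fourier transform of $i\ze|\ze|^{-2s}$ is $-c|z|^{2s-n-2}z$ off the origin, where
$$c=\frac{2\,\Gamma(s_0-s)}{4^s\pi^{n/2}\,\Gamma(s)}>0 .$$
Differentiating once more, and using $2s-n=2\si-m$, gives
$$\check\psi(\theta)=c\,\big(\tr T^2+(2\si-m-2)|T\theta|^2\big).$$
Let the second point approach $p$ within $F$, so that $\theta$ tends to a unit vector tangent to $F$. If
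$m=1$, this vector is $\pm\hat\xi$, and the bracket equals
$$1-2(1-\si)(\si-\tfrac12)^2\ge\tfrac12 .$$
If $m\ge2$, choose it orthogonal to $\hat\xi$. The bracket then equals
$$\tfrac14+\tfrac\si2+(\si-\tfrac12)^2>0 .$$
In both cases $W\to-\infty$, and 5.2 proves (4).

In the standard case with $s>s_0$, we have $K(x,y)=\rho(x-y)\on{Id}$ with $\rho\in C^2$. As $y\to x$,
$$W(x,y)=\tr\big(T(x)T(y)\nabla^2\rho(x-y)\big)\longrightarrow
-\frac{\tr T^2}{n(2\pi)^n}\int|\ze|^2\<\ze\>^{-2s}d\ze .$$
Since $\tr T^2\ge1$, the limit is at most $-c_n/(s-s_0)$ for $s\le s_0+1$. This completes (5). \qed

\subsection{Proof of 3.3(3)}
Take ambient packets on $O$ and fix $p\in O$. Let $Z$ vanish at $p$, with derivative $S$ there, and put
$E_t=\exp(-tS^\top)$. The transformation law of the principal symbol gives
$$\T Z(p)=\tfrac12\,\p_t|_0\log\big(\kappa(p,E_t\xi)(E_ta,E_ta)\,\det E_t\big).$$
For $S=\on{Id}$ this equals $s-s_0$, for every $a$.

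Fix $\xi$. Let $\T_1$ correspond to $a=\xi$. Let $\T_2$ correspond to a covector $a\ne0$ which is orthogonal
to $\xi$ for $\on{Re}\kappa(p,\xi)$; it exists because $n\ge2$. If $S=b\otimes\xi$ for a vector $b$, then
$S^\top\xi=\xi(b)\xi$ and $S^\top a=a(b)\xi$. Therefore
\begin{equation}\label{T12}
\T_1Z(p)=(s-\tfrac32)\,\xi(b),\qquad \T_2Z(p)=(s-\tfrac12)\,\xi(b).
\end{equation}
If $s>1$, apply 5.3 to $\T_2$, and then 5.2.

There remains the range $\frac12<s\le1$. Form the convex combination
$$\T=(s-\tfrac12)\T_1+(\tfrac32-s)\T_2 .$$
If the curvature were bounded below on our family, then by 5.2 and bilinearity the kernel of $\T K\T^*$
would be bounded above off the diagonal.

Let $i\,\mathbf t(\ze)$ be the principal symbol of $\T$ at $p$, where $\mathbf t$ is a real linear map. By
\eqref{T12}, $\mathbf t(\xi)=0$. The value for $S=\on{Id}$ is $s-s_0\ne0$, so $\mathbf t\ne0$. Hence the
principal symbol
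$$\psi(\ze)=\kappa(p,\ze)(\mathbf t\ze,\mathbf t\ze)$$
of $\T K\T^*$ is real, even and homogeneous of degree $d=2-2s\in[0,1)$. It vanishes at $\xi$, but not
identically. By \eqref{sing}, $\check\psi\le0$ off the origin.

Suppose $d>0$. Then
$$\psi(\ze)=\int(\cos(\ze z)-1)\,\check\psi(z)\,dz ,$$
because the difference of the two sides is a polynomial which is homogeneous of degree $d\in(0,1)$. Now
$\psi(\xi)=0$ forces $\check\psi=0$ off the origin, so $\psi=0$.

Suppose $d=0$. Then $\check\psi$ is a multiple of $\delta$ plus a principal value kernel with mean zero on
the sphere \cite[Ch.~III, 3.5]{S}. Being nonpositive, this kernel vanishes. So $\psi$ is constant, and
again $\psi=0$.

Both cases are contradictions. This completes the proof of Theorem 3.3. \qed

\section{Appendix on commutators}

Estimates of the following kind underlie \cite{EK,BEK,BBCEK}. We include a proof because we need the
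negative order and the size of the constant.

\begin{lemma*}
Let $s>n/2+1$, $w(\ze)=\<\ze\>^{1-s}$ and $\Lambda=\|w\|_{L^2(\R^n)}$. Let $j\in\{1,2\}$, and suppose that
$|\p^bp(\ze)|\le\<\ze\>^{j-2s-|b|}$ for $|b|\le j$. Then
$$\big\|[f_1,\dots[f_j,p(D)]]\big\|_{H^{-s}\to H^s}\le C\Lambda^j\prod_i\|f_i\|_{H^s},$$
where $C$ depends only on $n$ and on an upper bound for $s$. The same estimate, with $C$ depending on $P$,
holds for $P\in\Psi^{j-2s}$ with compactly supported kernel.
\end{lemma*}

\begin{proof}
Let $j=2$. Put $\ze_1=\ze_0+\eta_1$, $\ze_2=\ze_0+\eta_2$ and $\ze_3=\ze_0+\eta_1+\eta_2$. After Fourier
transformation we must estimate
$$\int\mathfrak m\;h_1(\eta_1)h_2(\eta_2)h_0(\ze_0)h_3(\ze_3)\,d\ze_0\,d\eta_1\,d\eta_2$$
for nonnegative $h_i$ of unit $L^2$ norm, where
$$\mathfrak m=\frac{\<\ze_0\>^s\<\ze_3\>^s}{\<\eta_1\>^s\<\eta_2\>^s}\,
\big|p(\ze_3)-p(\ze_1)-p(\ze_2)+p(\ze_0)\big| .$$
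By symmetry we may assume $\<\ze_0\>\ge\<\ze_3\>$ and $|\eta_1|\ge|\eta_2|$. There are three cases.
\begin{itemize}
\item If $|\eta_1|\le\<\ze_0\>/4$, the second difference is at most $C|\eta_1||\eta_2|\<\ze_0\>^{-2s}$. So
$\mathfrak m\le Cw(\eta_1)w(\eta_2)$.
\item If $|\eta_1|>\<\ze_0\>/4$ and $|\eta_2|\le\<\ze_3\>/4$, both $p(\ze_3)-p(\ze_1)$ and $p(\ze_2)-p(\ze_0)$
are at most $C|\eta_2|\<\ze_3\>^{1-2s}$ in modulus. So $\mathfrak m\le Cw(\ze_3)w(\eta_2)$.
\item If $|\eta_1|>\<\ze_0\>/4$ and $|\eta_2|>\<\ze_3\>/4$, use $|p|\le w^2$ and $w(\ze_0)\le w(\ze_3)$. Here
$\<\ze_3\>^s\<\eta_2\>^{-s}\le C\min(1,w(\eta_2)/w(\ze_3))$. So
$$\mathfrak m\le C\big(w(\ze_1)^2+w(\ze_2)^2+w(\ze_3)w(\eta_2)\big).$$
\end{itemize}
A product of $w$ at two of the variables $\eta_1,\eta_2,\ze_0,\ze_3$ puts two of the functions in $L^1$, and
Young's inequality gives the bound $\Lambda^2$. For the term $w(\ze_1)^2$, fix $\ze_1$ and apply
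Cauchy--Schwarz in $\ze_0$ and in $\eta_2$. This also gives $\Lambda^2$, and $w(\ze_2)^2$ is symmetric.

For $j=1$ the multiplier is $\<\ze_0\>^s\<\ze_1\>^s\<\eta_1\>^{-s}|p(\ze_1)-p(\ze_0)|$, and we may assume
$\<\ze_0\>\ge\<\ze_1\>$. It is at most $Cw(\eta_1)$ if $|\eta_1|\le\<\ze_0\>/4$, and at most $Cw(\ze_1)$
otherwise. Young's inequality gives the bound $C\Lambda$.

Finally, write $P=\int e^{ix\theta}\hat p(\theta,D)\,d\theta$. The symbol seminorms of $\hat p(\theta,\cdot)$
decrease rapidly in $\theta$. Multiplication by $e^{ix\theta}$ commutes with the $f_i$ and has norm at most
$C\<\theta\>^s$ on $H^s$. Integration in $\theta$ proves the last claim.
\end{proof}

\end{document}
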